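\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Od}{\Omega_\delta}
\newcommand{\Vd}{\mathcal{V}_\delta}
\newcommand{\cL}{\mathcal{L}_\delta}
\newcommand{\cG}{\mathcal{G}_\delta}
\newcommand{\cD}{\mathcal{D}_\delta}
\newcommand{\cLb}{\bar{\mathcal{L}}_\delta}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of well-posedness and convergence for the nonlocal Stokes system with volume constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

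\begin{document}
\maketitle

\begin{abstract}
Du and Shi proved that a nonlocal Stokes system with a no-slip volume constraint is well-posed uniformly in the horizon $\delta$, and that its solution converges to the local one at the rate $\sqrt\delta$. We derive both theorems from one stability estimate. The velocity is handled by Plancherel's theorem, and the pressure by a double-integral identity together with the divergence equation on the fixed domain. The proof gives the rate $\sqrt\delta$ for every force in $L^2$, and convergence for every force in $H^{-1}$.
\end{abstract}

\noindent\textbf{Key words.} Nonlocal Stokes system, volume constraint, pressure stabilization, well-posedness, local limit

\smallskip
\noindent\textbf{AMS subject classifications.} 45P05, 45A05, 35A23, 76D07

\section{Introduction}

Nonlocal models replace derivatives by integrals over a neighborhood whose size is set by a horizon $\delta>0$. In fluid mechanics they serve as continuum descriptions of particle methods such as smoothed particle hydrodynamics. Nonlocal Stokes systems with periodic boundary conditions were analyzed in \cite{DT,LD,ZDS}, where Fourier series diagonalize the whole problem.

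This paper concerns the Stokes system with the no-slip condition on a bounded domain $\Omega\subset\R^n$,
\begin{equation}\label{eq:stokes}
\Delta u-\nabla p=f,\quad \nabla\cdot u=0\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega,\qquad \int_\Omega p\dd x=0.
\end{equation}
Du and Shi \cite{DS} proposed a nonlocal version in which the velocity vanishes on a layer $\Vd$ along the boundary, a volume constraint in the sense of \cite{DGLZ}. On $\Od=\Omega\setminus\Vd$ they impose a nonlocal momentum equation, and on $\Omega$ a relaxed incompressibility condition. Their operators are
\begin{align*}
\cL u(x)&=\frac1{\delta^2}\int_\Omega R_\delta(x,y)\,(u(y)-u(x))\dd y,&
\cG p(x)&=\frac1{2\delta^2}\int_\Omega R_\delta(x,y)\,(y-x)\,p(y)\dd y,\\
\cLb p(x)&=\int_\Omega \bar R_\delta(x,y)\,(p(y)-p(x))\dd y,&
\cD u(x)&=\frac1{2\delta^2}\int_\Omega R_\delta(x,y)\,(y-x)\cdot u(y)\dd y,
\end{align*}
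with the kernels described in Section~\ref{sec:model}. They prove well-posedness uniformly in $\delta$ \cite[Theorem~3.1]{DS} and an error bound $C\sqrt\delta\,\|f\|_{H^1(\Omega)}$ \cite[Theorem~4.2]{DS}.

We know of no other proof of these results. The one in \cite{DS} draws on a comparison of energies with different horizons and on a nonlocal Poincar\'e inequality for the pressure, both from the analysis of the point integral method \cite{SS}. It also needs a right inverse of the divergence on $\Od$ that is bounded uniformly in $\delta$, and it estimates the pressure near $\Vd$ separately for each theorem. Our proof needs none of these steps. It rests on three observations.
\begin{itemize}
\item The velocity vanishes on $\Vd$, so its energy is a whole-space energy and can be read off from a Fourier symbol.
\item Let $M$ be mollification by $\bar R_\delta$. Then $\cD=\nabla\cdot M$, and $M$ maps admissible velocities into $H^1_0(\Omega)^n$. We solve $\nabla\cdot w=p$ on $\Omega$ itself and test with the sharp truncation $v=1_{\Od}w$. The defect $w-Mv$ has zero trace and is small in $L^2$, and the identity \eqref{eq:identity} shows that the relaxation term controls its contribution.
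\item The truncated local solution solves the nonlocal system up to small residuals, so convergence follows from stability.
\end{itemize}

Several ingredients have precedents. Controlling the defect of a test function by a stabilization term is the device of Pitk\"aranta \cite{P} and Verf\"urth \cite{V}, which is standard for stabilized finite elements; see \cite{FS,SV}. Lemmas~\ref{lem:defect} and~\ref{lem:pressure} are its nonlocal counterpart. Symbol bounds like those in Lemma~\ref{lem:fourier} appear in the periodic theory \cite{DT,ZDS}. Writing a nonlocal gradient as the gradient of a convolution underlies the derivation of the model in \cite{DS} and is used systematically in \cite{BCM,CKS}. Normalized kernel averages, and the recovery of $H^1$ regularity by solving the equation for $u(x)$, come from \cite{SS,Shi,DS}. The only results we quote are classical facts that do not involve $\delta$, and they are stated in Appendix~\ref{sec:local}.

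Section~\ref{sec:model} sets up the model and the Fourier estimates. Section~\ref{sec:wp} proves well-posedness, Section~\ref{sec:limit} treats the local limit, and Section~\ref{sec:end} contains closing comments.

\section{The nonlocal system, assumptions and basic estimates}\label{sec:model}

\subsection{Notation and assumptions}

Let
\[
\Od=\{x\in\Omega:\dist(x,\partial\Omega)>2\delta\},\qquad \Vd=\Omega\setminus\Od .
\]
Our hypotheses are those of \cite{DS}.

\begin{assumption}\label{ass}
The set $\Omega\subset\R^n$ is open, bounded and connected, with $C^2$ boundary. The function $R:[0,\infty)\to[0,\infty)$ is $C^1$ on $[0,1]$, vanishes on $(1,\infty)$, and satisfies $R\ge\gamma_0>0$ on $[0,\frac12]$.
\end{assumption}

A jump of $R$ at $1$ is allowed. Put $\bar R(r)=\int_r^\infty R(t)\dd t$ and
\[
k(z)=\alpha_nR(|z|^2/4),\qquad \rho(z)=\alpha_n\bar R(|z|^2/4),\qquad \kappa=\int_{\R^n}k\dd z>0,
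\]
where $\alpha_n$ is chosen so that $\int_{\R^n}\rho\dd z=1$. With $k_\delta=\delta^{-n}k(\cdot/\delta)$ and $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$, the kernels of the model are
\[
R_\delta(x,y)=k_\delta(x-y),\qquad \bar R_\delta(x,y)=\rho_\delta(x-y).
\]
The function $\rho$ is Lipschitz on $\R^n$ and vanishes for $|z|\ge2$. Moreover,
\begin{equation}\label{eq:rho}
\nabla\rho(z)=-\tfrac12\,z\,k(z)\quad\text{a.e.},\qquad \rho(z)\ge\tfrac14\alpha_n\gamma_0\quad\text{for }|z|\le1 .
\end{equation}

Functions on subsets of $\R^n$ are extended by zero unless another extension is named. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^n)$, and $\|\cdot\|_D$ for the norm of $L^2(D)$. The positive constants $c$ and $C$ depend only on $\Omega$ and $R$.

\subsection{The system with volume constraint}

The velocity and pressure spaces are
\[
U=L^2(\Od)^n,\qquad Q=\Big\{q\in L^2(\Omega):\int_\Omega q\dd x=0\Big\}.
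\]
Elements of $U$ vanish on $\Vd$, which is the volume constraint. The model of \cite{DS} asks for $(u_\delta,p_\delta)\in U\times Q$ such that, almost everywhere,
\begin{equation}\label{eq:nonlocal}
\left\{\begin{aligned}
\cL u_\delta-\cG p_\delta&=f_\delta&&\text{in }\Od,\\
\cD u_\delta-\cLb p_\delta&=0&&\text{in }\Omega,
\end{aligned}\right.
\qquad f_\delta(x)=\int_\Omega\bar R_\delta(x,y)f(y)\dd y .
\end{equation}
For $f\in H^{-1}(\Omega)^n$ the last integral means the pairing of $f$ with $\rho_\delta(x-\cdot)$, which lies in $H^1_0(\Omega)$ when $x\in\Od$.

On $L^2(\R^n)$, acting componentwise, define
\[
Mv=\rho_\delta*v,\qquad Kv=k_\delta*v,\qquad Lv=\delta^{-2}(Kv-\kappa v).
\]
By \eqref{eq:rho}, for $p\in L^2(\Omega)$, $u\in L^2(\Omega)^n$ and $v\in L^2(\R^n)^n$,
\begin{equation}\label{eq:conv}
\cG p=\nabla Mp,\qquad \cD u=\nabla\cdot Mu,\qquad \cL(v|_\Omega)=Lv\ \text{ in }\Od .
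\end{equation}
The operator $M$ is bounded from $L^2(\R^n)$ to $H^1(\R^n)$. If $v$ has compact support in $\Od$, then $Mv$ has compact support in $\Omega$. By density,
\begin{equation}\label{eq:H10}
Mv\in H^1_0(\Omega)^n\qquad\text{for all }v\in U.
\end{equation}
The relaxation term defines the symmetric form
\[
s(p,q)=-\int_\Omega q\,\cLb p\dd x=\frac12\int_\Omega\int_\Omega\rho_\delta(x-y)\,(p(x)-p(y))\,(q(x)-q(y))\dd x\dd y .
\]

\begin{remark}\label{rem:large}
If $\delta>\diam\Omega$, then $\Od$ is empty and $\rho_\delta(x-y)>0$ on $\Omega\times\Omega$. Hence the only solution of \eqref{eq:nonlocal} is $(0,0)$. Theorem~\ref{thm:wp} is then trivial, and Theorem~\ref{thm:conv} follows from the bound on $p$ in (A2). In all lemmas and proofs below we therefore assume $0<\delta\le\diam\Omega$.
\end{remark}

\subsection{Fourier estimates}

Let $\hat v(\xi)=\int v(x)e^{-i\xi\cdot x}\dd x$. The symbol of $-L$ is $\delta^{-2}\lambda(\delta\xi)$, where
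\[
\lambda(\eta)=\kappa-\hat k(\eta)=\int_{\R^n}k(z)\,(1-\cos\eta\cdot z)\dd z\ge0 .
\]
For scalar or vector $v\in L^2(\R^n)$ we define the energy norm by
\[
|v|_\delta^2=-(Lv,v)=(2\pi)^{-n}\int_{\R^n}\delta^{-2}\lambda(\delta\xi)\,|\hat v(\xi)|^2\dd\xi .
\]
In particular $|(Lv,w)|\le|v|_\delta|w|_\delta$.

\begin{lemma}\label{lem:fourier}
Let $\mu(\eta)=\min\{|\eta|,1\}$. Then
\begin{equation}\label{eq:symbol}
c\mu^2\le\lambda\le C\mu^2,\qquad \big|\,|\eta|^2\hat\rho-\lambda\,\big|\le C\mu^4 .
\end{equation}
For $v\in L^2(\R^n)$ and $w\in H^1(\R^n)$,
\begin{gather}
|v|_\delta\le C\delta^{-1}\|v\|,\qquad |w|_\delta\le C\|\nabla w\|,\label{eq:upper}\\
\|\nabla Kv\|+\|\nabla Mv\|+\delta\|\nabla^2Mv\|+\delta^{-1}\|v-Mv\|\le C|v|_\delta .\label{eq:lower}
\end{gather}
For $v\in U$,
\begin{equation}\label{eq:poincare}
\|v\|+\|Mv\|_{H^1(\Omega)}\le C|v|_\delta .
\end{equation}
\end{lemma}

\begin{proof}
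By \eqref{eq:rho}, $\int z\otimes z\,k\dd z=-2\int z\otimes\nabla\rho\dd z=2I$. Since $k$ and $\rho$ are even, Taylor expansion gives
\[
\lambda(\eta)=|\eta|^2+O(|\eta|^4),\qquad \hat\rho(\eta)=1+O(|\eta|^2).
\]
The functions $k$ and $\partial_j\rho=-z_jk/2$ are $C^1$ on the closed ball of radius $2$ and vanish outside it. One integration by parts on this ball bounds their Fourier transforms by $C/|\eta|$, so
\[
|\eta|\,|\hat k(\eta)|+|\eta|^2|\hat\rho(\eta)|\le C .
\]
Thus $\lambda$ tends to $\kappa>0$ at infinity. It is also continuous, and positive for $\eta\ne0$. Considering $|\eta|\le1$ and $|\eta|\ge1$ separately, we obtain \eqref{eq:symbol} and
\[
|\eta|\,|\hat k|+|\eta|\,|\hat\rho|+|\eta|^2|\hat\rho|+|1-\hat\rho|\le C\mu .
\]
With $\eta=\delta\xi$, Plancherel's theorem gives \eqref{eq:upper} and \eqref{eq:lower}. For $v\in U$, \eqref{eq:H10} and the classical Poincar\'e inequality give $\|Mv\|_{H^1(\Omega)}\le C\|\nabla Mv\|$. Since $\|v\|\le\|v-Mv\|+\|Mv\|$, \eqref{eq:poincare} follows from \eqref{eq:lower}.
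\end{proof}

\section{Well-posedness of the nonlocal system}\label{sec:wp}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:wp}
Let Assumption~\ref{ass} hold. For every $\delta>0$ and $f\in H^{-1}(\Omega)^n$, the system \eqref{eq:nonlocal} has exactly one solution $(u_\delta,p_\delta)\in U\times Q$. The velocity belongs to $H^1(\Od)^n$, and
\[
\|u_\delta\|_{H^1(\Od)}+\|p_\delta\|_{L^2(\Omega)}\le C\|f\|_{H^{-1}(\Omega)},
\]
where $C$ depends only on $\Omega$ and $R$.
\end{theorem}

We begin with two lemmas on the pressure. The first is the key step.

\begin{lemma}\label{lem:defect}
For $p\in L^2(\Omega)$ and $h\in H^1_0(\Omega)^n$,
\[
|(p,\nabla\cdot h)|\le C\,s(p,p)^{1/2}\big(\|\nabla\cdot h\|+\delta^{-1}\|h\|\big).
\]
\end{lemma}

\begin{proof}
For $x,y\in\Omega$ put
\[
m(x)=\int_\Omega\rho_\delta(x-y)^2\dd y,\qquad \psi(x,y)=\frac{\rho_\delta(x-y)^2}{m(x)} .
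\]
We square the kernel because $\rho_\delta^2$ is $C^1$ and satisfies $\rho_\delta^2+\delta|\nabla(\rho_\delta^2)|\le C\delta^{-n}\rho_\delta$. This bound gives $|\nabla m|\le C\delta^{-n-1}$. The interior cone condition gives $|\Omega\cap B(x,\delta)|\ge c\delta^n$, so $m\ge c\delta^{-n}$ by \eqref{eq:rho}. Therefore
\begin{equation}\label{eq:psi}
\psi(x,y)+\delta\,|\nabla_x\psi(x,y)|\le C\rho_\delta(x-y).
\end{equation}

Let $J(x,y)=\nabla_x\cdot\big(\psi(x,y)h(x)\big)$. Since $\int_\Omega\psi(x,y)\dd y=1$, we have $\int_\Omega J(x,y)\dd y=\nabla\cdot h(x)$. Since $h$ has zero trace, we have $\int_\Omega J(x,y)\dd x=0$. Hence
\begin{equation}\label{eq:identity}
(p,\nabla\cdot h)=\int_\Omega\int_\Omega\big(p(x)-p(y)\big)J(x,y)\dd x\dd y .
\end{equation}
By \eqref{eq:psi}, $|J(x,y)|\le C\rho_\delta(x-y)\big(|\nabla\cdot h(x)|+\delta^{-1}|h(x)|\big)$. The claim follows from the Cauchy--Schwarz inequality with weight $\rho_\delta(x-y)$, because $\int_\Omega\rho_\delta(x-y)\dd y\le1$.
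\end{proof}

\begin{lemma}\label{lem:pressure}
For every $p\in Q$ there is $v\in U$ such that
\[
|v|_\delta\le C\|p\|,\qquad \|p\|^2\le(p,\nabla\cdot Mv)+C\,s(p,p)^{1/2}\|p\| .
\]
\end{lemma}

\begin{proof}
By (A1), choose $w\in H^1_0(\Omega)^n$ with $\nabla\cdot w=p$ and $\|w\|_{H^1(\Omega)}\le C\|p\|$. Let $v=1_{\Od}w$. Lemma~\ref{lem:layer} gives $\|w-v\|\le C\delta\|p\|$, so by \eqref{eq:upper}
\[
|v|_\delta\le|w|_\delta+|w-v|_\delta\le C\|p\| .
\]
The defect $h=w-Mv$ lies in $H^1_0(\Omega)^n$ by \eqref{eq:H10}. By \eqref{eq:lower},
\[
\|\nabla\cdot h\|\le\|p\|+C|v|_\delta\le C\|p\|,\qquad \|h\|\le\|w-v\|+\|v-Mv\|\le C\delta\|p\| .
\]
Now write $\|p\|^2=(p,\nabla\cdot w)=(p,\nabla\cdot Mv)+(p,\nabla\cdot h)$ and apply Lemma~\ref{lem:defect}.
\end{proof}

We state stability for general data, so that it also applies to the error equation. For $(u,p)\in U\times Q$ and $F\in U$, set
\[
T(u,p)=\big((\cL u-\cG p)|_{\Od},\ (\cD u-\cLb p)|_\Omega\big),\qquad
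\|F\|_*=\sup\{(F,v):v\in U,\ |v|_\delta\le1\}.
\]

\begin{proposition}\label{prop:stab}
The operator $T$ is a bijection of $U\times Q$. If $T(u,p)=(F,g)$ with $F\in H^1(\Od)^n$, then $u\in H^1(\Od)^n$ and
\begin{equation}\label{eq:stab}
\|u\|_{H^1(\Od)}+\|p\|\le C\big(\|F\|_*+\delta^2\|\nabla F\|_{\Od}+\|g\|\big).
\end{equation}
\end{proposition}

\begin{proof}
The second component of $T(u,p)$ has mean zero, by \eqref{eq:H10} and the symmetry of $\bar R_\delta$. So $T$ is a bounded operator on the Hilbert space $U\times Q$ with the $L^2$ inner product. It is self-adjoint, because \eqref{eq:conv} gives
\begin{equation}\label{eq:weak}
\big(T(u,p),(v,q)\big)=(Lu,v)+(p,\nabla\cdot Mv)+(q,\nabla\cdot Mu)+s(p,q).
\end{equation}

Let $(u,p)\in U\times Q$ and $(F,g)=T(u,p)$. Put $E=|u|_\delta+\|p\|$ and $N=\|F\|_*+\|g\|$. Testing \eqref{eq:weak} with $(-u,p)$ gives
\[
|u|_\delta^2+s(p,p)=-(F,u)+(g,p)\le NE .
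\]
Testing with $(v,0)$, where $v$ comes from Lemma~\ref{lem:pressure}, gives
\[
(p,\nabla\cdot Mv)=(F,v)-(Lu,v)\le C(N+|u|_\delta)\|p\| .
\]
That lemma now yields $\|p\|\le C\big(N+|u|_\delta+s(p,p)^{1/2}\big)$. Hence $E^2\le C(N^2+NE)$, and so $E\le CN$. With \eqref{eq:poincare},
\begin{equation}\label{eq:energy}
\|u\|+|u|_\delta+\|p\|\le C\big(\|F\|_*+\|g\|\big).
\end{equation}
By \eqref{eq:poincare} we also have $\|F\|_*\le C\|F\|$, so $T$ is bounded below. A self-adjoint operator that is bounded below is injective with closed and dense range. Thus $T$ is bijective.

Finally, the equation $\cL u-\cG p=F$ can be written as
\[
\kappa u=Ku-\delta^2\nabla Mp-\delta^2F\qquad\text{in }\Od .
\]
By \eqref{eq:lower} and \eqref{eq:upper}, $\|\nabla Ku\|\le C|u|_\delta$ and $\delta^2\|\nabla^2Mp\|\le C\delta|p|_\delta\le C\|p\|$. If $F\in H^1(\Od)^n$, it follows that $u\in H^1(\Od)^n$, and \eqref{eq:energy} gives \eqref{eq:stab}.
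\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Write $f=f_0+\sum_{j=1}^n\partial_jf_j$ with $f_j\in L^2(\Omega)^n$ and $\sum_{j=0}^n\|f_j\|\le C\|f\|_{H^{-1}(\Omega)}$. Then $f_\delta=Mf_0+\sum_{j=1}^n\partial_jMf_j$ in $\Od$. For $v\in U$, \eqref{eq:poincare} gives
\[
(f_\delta,v)=(f_0,Mv)-\sum_{j=1}^n(f_j,\partial_jMv)\le C\|f\|_{H^{-1}(\Omega)}|v|_\delta .
\]
By \eqref{eq:lower} and \eqref{eq:upper},
\[
\delta^2\|\nabla f_\delta\|_{\Od}\le C\delta\|f_0\|+C\sum_{j=1}^n\|f_j\|\le C\|f\|_{H^{-1}(\Omega)} .
\]
The system \eqref{eq:nonlocal} is $T(u_\delta,p_\delta)=(f_\delta,0)$, so Proposition~\ref{prop:stab} finishes the proof.
\end{proof}

\section{The local limit}\label{sec:limit}

We first measure the consistency of $L$ in the norms that appear in \eqref{eq:stab}.

\begin{lemma}\label{lem:cons}
Let $w\in H^2(\R^n)^n$ and $\tau=Lw-\Delta Mw$. Then
\[
\big\|\tau|_{\Od}\big\|_*+\delta^2\|\nabla\tau\|\le C\delta\|\Delta w\| .
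\]
\end{lemma}

\begin{proof}
Write $\mu=\mu(\delta\xi)$. By \eqref{eq:symbol}, $|\hat\tau|\le C\delta^{-2}\mu^4|\hat w|$. Since $\mu^j\le(\delta|\xi|)^i$ for $0\le i\le j$,
\[
|\hat\tau|\le C\delta\,|\xi|^2|\hat w|\cdot\delta^{-1}\mu,\qquad \delta^2|\xi|\,|\hat\tau|\le C\delta\,|\xi|^2|\hat w| .
\]
By Plancherel's theorem and $\mu^2\le C\lambda(\delta\xi)$, the first bound gives $|(\tau,v)|\le C\delta\|\Delta w\|\,|v|_\delta$ for all $v\in U$. The second gives $\delta^2\|\nabla\tau\|\le C\delta\|\Delta w\|$.
\end{proof}

The next theorem contains \cite[Theorem~4.2]{DS}, which has $\|f\|_{H^1(\Omega)}$ on the right-hand side.

\begin{theorem}\label{thm:conv}
Let Assumption~\ref{ass} hold and let $f\in L^2(\Omega)^n$. Let $(u,p)$ solve \eqref{eq:stokes} and let $(u_\delta,p_\delta)$ solve \eqref{eq:nonlocal}. Then, for every $\delta>0$,
\[
\|u-u_\delta\|_{H^1(\Od)}+\|p-p_\delta\|_{L^2(\Omega)}\le C\sqrt\delta\,\|f\|_{L^2(\Omega)},
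\]
where $C$ depends only on $\Omega$ and $R$.
\end{theorem}

\begin{proof}
By (A2), $u$ and $p$ have Sobolev extensions $\tilde u$ and $\tilde p$ with
\[
\|\tilde u\|_{H^2(\R^n)}+\|\tilde p\|_{H^1(\R^n)}\le C\|f\| .
\]
Let $r=1_{\Vd}u$, so that $u-r\in U$. By \eqref{eq:upper} and Lemma~\ref{lem:layer},
\begin{equation}\label{eq:r}
|r|_\delta\le C\delta^{-1}\|r\|\le C\sqrt\delta\,\|f\| .
\end{equation}

Mollifying \eqref{eq:stokes} gives $f_\delta=\Delta M\tilde u-\nabla Mp$ in $\Od$. The zero extension of $u$ is divergence free in $\R^n$, so $\nabla\cdot Mu=0$. By \eqref{eq:conv} and \eqref{eq:nonlocal}, the error therefore satisfies
\[
T(u-r-u_\delta,\ p-p_\delta)=\big((\tau-Lr)|_{\Od},\ (-\nabla\cdot Mr-\cLb p)|_\Omega\big),
\qquad \tau=L\tilde u-\Delta M\tilde u .
\]

We bound the terms on the right. Lemma~\ref{lem:cons} bounds the contribution of $\tau$ to \eqref{eq:stab} by $C\delta\|f\|$. Since $r=0$ in $\Od$, we have $\delta^2Lr=Kr$ there. Hence \eqref{eq:lower} and \eqref{eq:r} give
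\[
\big\|(Lr)|_{\Od}\big\|_*+\delta^2\|\nabla Lr\|_{\Od}+\|\nabla\cdot Mr\|\le C|r|_\delta\le C\sqrt\delta\,\|f\| .
\]
By Minkowski's inequality,
\[
\|\cLb p\|_\Omega\le\int_{\R^n}\rho_\delta(z)\,\|\tilde p(\cdot+z)-\tilde p\|\dd z\le2\delta\|\nabla\tilde p\|\le C\delta\|f\| .
\]
As $u-r-u_\delta=u-u_\delta$ in $\Od$, the theorem follows from \eqref{eq:stab}.
\end{proof}

The concluding section of \cite{DS} raises the question of convergence under minimal regularity. The two theorems give it by density.

\begin{corollary}\label{cor:min}
Let Assumption~\ref{ass} hold. For every $f\in H^{-1}(\Omega)^n$,
\[
\|u-u_\delta\|_{H^1(\Od)}+\|p-p_\delta\|_{L^2(\Omega)}\to0\qquad\text{as }\delta\to0 .
\]
\end{corollary}

\begin{proof}
Let $f'\in L^2(\Omega)^n$. By linearity, (A2) and Theorems~\ref{thm:wp} and~\ref{thm:conv}, the error is at most $C\|f-f'\|_{H^{-1}(\Omega)}+C\sqrt\delta\,\|f'\|$. Let $\delta\to0$, and then let $f'\to f$ in $H^{-1}(\Omega)^n$.
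\end{proof}

\section{Discussion and conclusion}\label{sec:end}

Both theorems of Du and Shi follow from Proposition~\ref{prop:stab}. The relaxation term supplies the missing control of the pressure through the identity \eqref{eq:identity}, which holds up to the boundary. The argument uses no regularity or connectedness of $\Od$, so no smallness condition on $\delta$ is needed.

The proof also shows where the rate $\sqrt\delta$ comes from. Every residual is $O(\delta)$ except those containing $r$, the part of the local velocity that the volume constraint removes. This suggests looking for higher-order models by changing the data prescribed on $\Vd$. We have not studied such models, nor the discretization of \eqref{eq:nonlocal}.

\appendix
\section{Classical facts on the fixed domain}\label{sec:local}

Besides the Poincar\'e inequality and the Sobolev trace and extension theorems, we use two results for a bounded connected $C^2$ domain $\Omega$. Their constants depend only on $\Omega$, and both are elementary when $n=1$.
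\begin{itemize}
\item[(A1)] \cite[Theorem~III.3.1]{G}. For every $q\in Q$ there is $w\in H^1_0(\Omega)^n$ with $\nabla\cdot w=q$ and $\|w\|_{H^1(\Omega)}\le C\|q\|$.
\item[(A2)] \cite[Theorems~IV.1.1 and~IV.6.1]{G}. For every $f\in H^{-1}(\Omega)^n$, the system \eqref{eq:stokes} has a unique weak solution $(u,p)\in H^1_0(\Omega)^n\times Q$, and $\|u\|_{H^1(\Omega)}+\|p\|\le C\|f\|_{H^{-1}(\Omega)}$. If $f\in L^2(\Omega)^n$, then $\|u\|_{H^2(\Omega)}+\|p\|_{H^1(\Omega)}\le C\|f\|$.
\end{itemize}
The following boundary layer estimate is standard; compare \cite[Appendix~B]{DS}. We include its proof.

\begin{lemma}\label{lem:layer}
If $w\in H^1_0(\Omega)$, then $\|w\|_{\Vd}\le C\delta\|w\|_{H^1(\Omega)}$. If also $w\in H^2(\Omega)$, then $\|w\|_{\Vd}\le C\delta^{3/2}\|w\|_{H^2(\Omega)}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the inner unit normal. Since $\partial\Omega$ is compact and $C^2$, there is $\delta_0>0$ such that, for $\delta\le\delta_0$, the map $(z,t)\mapsto z+t\nu(z)$ parametrizes $\Vd$ by $\partial\Omega\times(0,2\delta]$ with Jacobian between $\frac12$ and $2$. For $\delta>\delta_0$ both claims are trivial, so let $\delta\le\delta_0$. For $h\in C^1(\bar\Omega)$ and $0<t\le2\delta$,
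\[
|h(z+t\nu)|^2\le2|h(z)|^2+4\delta\int_0^{2\delta}|\nabla h(z+t'\nu)|^2\dd t' .
\]
Integrating in $(z,t)$ and using density, we get for all $h\in H^1(\Omega)$
\[
\|h\|_{\Vd}^2\le C\delta\|h\|_{L^2(\partial\Omega)}^2+C\delta^2\|\nabla h\|_{\Vd}^2 .
\]
The choice $h=w$ gives $\|w\|_{\Vd}\le C\delta\|\nabla w\|_{\Vd}$, and hence the first claim. The choice $h=\partial_jw$ and the trace theorem give $\|\nabla w\|_{\Vd}\le C\sqrt\delta\,\|w\|_{H^2(\Omega)}$, and hence the second.
\end{proof}

\end{document}
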